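\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Eigenvalue density of perturbed Jordan matrices]{Eigenvalue density of
randomly perturbed Jordan matrices for all coupling constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Jordan block of size $N$ plus $\delta$ times a complex Gaussian
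matrix. Sj\"ostrand and Vogel showed that for $\delta\ll N^{-3}$ the expected
eigenvalue density in the interior follows the Poincar\'e metric.

We give a necessary and sufficient condition for this law, and we find the
asymptotics of the density in the whole closed unit disc for every $\delta>0$.
The eigenvalues form a ring with a Gumbel profile when $N\delta\to0$, and an
annulus whose inner edge has a power tail when $N\delta\to\infty$. We also
compute the crossover.
\vskip.3cm
\noindent\textsc{R\'esum\'e.}
Pour un grand bloc de Jordan perturb\'e par un bruit gaussien d'amplitude
quelconque, nous d\'eterminons l'asymptotique de la densit\'e moyenne des
valeurs propres dans tout le disque unit\'e, ainsi que le domaine exact o\`u
elle suit la m\'etrique de Poincar\'e.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A tiny perturbation can move the eigenvalues of a non-normal matrix a long way,
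see \cite{TrEm05}. When the perturbation is random, one may ask where they go on
average. The basic test case for this question is a single large Jordan block.

\subsection{Jordan blocks with Gaussian noise}
Let $A_0$ be the $N\times N$ matrix with ones on the first superdiagonal and
zeros elsewhere, and let
\[
A_\delta=A_0+\delta Q,\qquad \delta>0,
\]
where the entries of $Q$ are independent with law $\mathcal N_\C(0,1)$. The
expected eigenvalue density $\rho$ is defined by
\[
\E\sum_{\lambda\in\sigma(A_\delta)}\chi(\lambda)=\int\chi(z)\rho(z)L(dz),
\qquad \chi\in C_0(\C),
\]
where $L(dz)$ is the Lebesgue measure.

For small $\delta$ most eigenvalues are near a circle, as shown by Davies and
Hager \cite{DaHa09} and by Guionnet, Wood and Zeitouni \cite{GuWoZe14}. The few
that remain inside were studied by Sj\"ostrand and Vogel \cite{SjVo14}; see
\cite{SjVo17} for bidiagonal matrices.

\begin{thm}[\cite{SjVo14}]\label{th.SV}
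Let $N\gg1$, $\delta\ge e^{-N/\mO(1)}$ and $1/\mO(1)\le r_0\le1-1/N$. Assume that
$Nr_0^{N-1}(1-r_0)^2/\delta+\delta N^3\ll1$. Then for $|z|<r_0-1/N$ the expected
eigenvalue density, restricted to the event $\|Q\|_{\mathrm{HS}}\le C_1N$ with
$C_1$ a large constant, is
\[
\frac{2}{\pi(1-|z|^2)^2}
\left(1+\mO\Big(\frac{N|z|^{N-1}(1-|z|)^2}{\delta}+\delta N^3\Big)\right).
\]
\end{thm}

Later work, which covers banded Toeplitz matrices and in most cases
non-Gaussian noise, gives the following for $A_\delta$.
\begin{itemize}
\item Basak and Zeitouni \cite{BaZe20} proved that for $\delta=N^{-c}$, $c>1/2$,
the eigenvalues in a fixed compact subset of $D(0,1)$ converge in law to the
zeros of a hyperbolic Gaussian analytic function.
\item Bordenave and Capitaine \cite{BoCa16} and Bordenave, Capitaine and Chapon
\cite{BoCaCh24} treated $N\delta^2\to\nu\in[0,1)$, with $\delta$ not
exponentially small. On fixed compact subsets of $\{|z|^2<1-\nu\}$ the limit is
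the zero set of the Gaussian analytic function with covariance
\begin{equation}\label{cov}
(1-z\bar w)^{-1}(1-\nu-z\bar w)^{-1}.
\end{equation}
\item For fixed $\nu=N\delta^2>0$ the normalized counting measure converges
weakly to a Brown measure carried by $\{|1-|z|^2|\le\nu\}$, see
\cite{Sn02,HaLa00,BoCaCh24}.
\item Basak, Vogel and Zeitouni \cite{BaVoZe23} showed that for
$\delta=N^{-c}$, $c>1$, most eigenvalues are at distance of order
$N^{-1}\log N$ from the unit circle.
\end{itemize}
These results do not give the density pointwise, and those on the interior
eigenvalues keep a fixed distance from the bulk of the spectrum.

The purpose of this paper is to describe $\rho$ for every $\delta>0$, from the
origin through the bulk to the outer edge of the spectrum. In particular we find
the exact range of validity of the law in Theorem \ref{th.SV}. Instead of a
Grushin problem we use an exact formula for $\E\log|\det(A_\delta-z)|$.

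\section{Main results}
We use the notation
\[
t=|z|^2,\qquad \gamma=1-t,\qquad \nu=N\delta^2,\qquad \kappa=1-\nu-t.
\]
Our first result concerns the interior. It needs no lower bound on $\delta$ and
no cut-off on $Q$.

\begin{thm}\label{th.int}
For every $C_0>0$ there is a $C>0$ with the following property. If $N\ge C$,
\[
\kappa\ge C\delta\qquad\text{and}\qquad
\Lambda:=\frac{t^N\gamma\kappa}{\delta^2}\le C_0,
\]
then, with $\eta=\delta^2/\kappa^2$,
\begin{equation}\label{int}
\pi\rho(z)=e^{-\Lambda}\left(\frac1{\gamma^2}+\frac{1-\nu}{\kappa^2}
+\frac\Lambda t\Big(N-\frac t\gamma-\frac t\kappa\Big)^2\right)
\big(1+\mO(\eta)\big)+\mO\big(N^3\gamma t^{N-1}\big).
\end{equation}
The last remainder is $\mO(\eta\log(1/\eta))$ times the main term. All constants
depend only on $C_0$.
\end{thm}

The first two terms in the parenthesis are $\pi$ times the intensity of zeros
associated with \eqref{cov}, cf. \cite{HKPV09}. The third term describes the
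ring of eigenvalues. To compare with Theorem \ref{th.SV}, put
\[
\Omega=\frac{N|z|^{N-1}\gamma^2}{\delta},\qquad
\cE(z)=\frac{N\delta^2}{\gamma}+\Omega^2 .
\]
From now on, limits and the symbols $o(1)$ and $\sim$ refer to arbitrary
sequences $(N,\delta,z)$ with $N\to\infty$.

\begin{cor}\label{cor}
\begin{enumerate}[(i)]
\item If $|z|\le1-1/N$ and $\cE(z)\to0$, then
\[
\rho(z)=\frac{2}{\pi(1-|z|^2)^2}\left(1+\big(1+o(1)\big)
\Big(\frac{(1+t)N\delta^2}{2\gamma}+\frac{\Omega^2}{2}\Big)\right).
\]
\item Let $\delta\to0$ and $0\le r_N<1$. Then
$\frac\pi2(1-|z|^2)^2\rho(z)\to1$ uniformly for $|z|\le r_N$ if and only if
$\sup_{|z|\le r_N}\cE(z)\to0$.
\end{enumerate}
\end{cor}

Thus the condition $\Omega\ll1$ of Sj\"ostrand and Vogel is sharp, while their
condition $\delta N^3\ll1$ has to be replaced by $N\delta^2\ll1-|z|$. The true
relative error is of order $\Omega^2+N\delta^2/\gamma$, in place of
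$\Omega+\delta N^3$.

\subsection{Beyond the interior}
The rest of the picture depends on the size of $N\delta$. Let $\Phi$ be the
standard normal distribution function and put
\[
f(b)=\Phi(b)\Big(1-\frac{b\,\Phi(-b)}{\Phi'(b)}\Big).
\]
Then $f>0$, $f(b)+f(-b)=1$, and $f(b)\sim b^{-2}$ as $b\to+\infty$.

\begin{thm}\label{th.ann}
Assume that $N\delta\to\infty$.
\begin{enumerate}[(i)]
\item \emph{Hole.} If $\kappa/\delta\to+\infty$, then
$\pi\rho(z)\sim\gamma^{-2}+(1-\nu)\kappa^{-2}$.
\item \emph{Inner edge.} If $\kappa=\mO(\delta)$ and $\ell=\delta\sqrt{2-\nu}$, then
\[
\pi\rho(z)\sim\frac t{\ell^2}f\Big(\frac\kappa\ell\Big)
+\frac1\ell\int_{\kappa/\ell}^\infty f(b)\,db .
\]
\item \emph{Bulk.} If $(\nu-|1-t|)/(\delta\sqrt{1+\nu})\to+\infty$, then
\[
\pi\rho(z)\sim\frac1{\delta^2}\Big(1-\frac1{\sqrt{\nu^2+4t}}\Big).
\]
\item \emph{Outer edge.} If $t-1-\nu=\mO(\delta\sqrt{1+\nu})$, then
\[
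\pi\rho(z)\sim\frac1{\delta^2}\,\frac{1+\nu}{2+\nu}\,
\Phi\Big(\frac{1+\nu-t}{\delta\sqrt{2+\nu}}\Big).
\]
\end{enumerate}
\end{thm}

For fixed $\nu$, (iii) is a pointwise form of the convergence to the Brown
measure. The profile in (iv) is that of the Ginibre ensemble, but the one in
(ii) is not. Part (ii) includes the closing of the hole at $\nu=1$, where
$\rho(0)\asymp\sqrt N$.

For the crossover we introduce the entire function
\begin{equation}\label{calP}
\cP_\zeta(s)=e^{\zeta/2}\Big(\cosh k+\frac\zeta2\,\frac{\sinh k}k\Big),
\qquad k^2=s+\frac{\zeta^2}4 .
\end{equation}
We shall see that its zeros are real and negative when $\zeta\in\R$. Let
$-\hat h(\zeta)$ be the largest one. For $m>0$ and any
$0<v_0<\hat h(\zeta)$, put
\[
U_m(\zeta)=\zeta+\frac1{2\pi i}\int_0^\infty\!\int_{\Re v=-v_0}
\frac{\cP_\zeta(s)}{\cP_\zeta(v)}\,\frac{e^{(v-s)/m^2}}{(s-v)^2}\,dv\,ds .
\]
Vertical lines are always oriented upwards.

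\begin{thm}\label{th.cross}
If $N\delta\to m\in(0,\infty)$ and $N(t-1)\to\zeta\in\R$, then
$\pi\rho(z)/N^2\to U_m''(\zeta)$. The function $U_m''$ is a probability density
on $\R$.
\end{thm}

For the last regime, let $P_t(s)=\det(s+(A_0-z)^*(A_0-z))$ and let $-h(t)$ be
the largest zero of this polynomial.

\begin{thm}\label{th.ring}
Assume that $N\delta\to0$. Let $t_\delta$ be the smallest positive solution of
$t^N(1-t)^2=\delta^2$, and write $t=t_\delta e^{\xi/N}$.
\begin{enumerate}[(i)]
\item If $\xi$ is bounded, then $\pi\rho(z)\sim N^2t^{-1}\exp(\xi-e^\xi)$.
\item If $\xi\to+\infty$ and $t\le1$, then
\[
\pi\rho(z)\sim\frac{t^{N+1}h'(t)^2}{\delta^2h(t)^2P_t'(-h(t))}\,
e^{-h(t)/\delta^2}.
\]
\end{enumerate}
\end{thm}

Theorem \ref{th.int} applies when $N\delta\to m$ and $N\gamma\to+\infty$, and
when $N\delta\to0$ and $\xi\to-\infty$. Hence \emph{every} sequence with
$|z|\le1$ has a subsequence covered by one of the four theorems. The profiles in
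Theorems \ref{th.ann} (iii), \ref{th.cross} and \ref{th.ring} (i) each account
for $N-o(N)$ eigenvalues. We do not work out the far tail of $\rho$ outside the
unit disc, although the exact formula below holds there too.

\section{A general formula}\label{s.gen}
In this section the unperturbed matrix is arbitrary. Exact expressions for the
density of a deformed Ginibre matrix were obtained by Hikami and Pnini
\cite{HiPn98} for normal deformations and by Fyodorov \cite{Fy25} in general;
see also \cite{Sa24}. The following identity belongs to the same family.

\begin{prop}\label{p.gen}
Let $B$ be an invertible $N\times N$ matrix, let $h_1\le\dots\le h_N$ be the
eigenvalues of $B^*B$, and put $P(s)=\det(s+B^*B)$. Then for $0<v_0<h_1$,
\begin{equation}\label{gen}
\E\log|\det(B+\delta Q)|^2=\log P(0)+\frac1{2\pi i}\int_0^\infty\!
\int_{\Re v=-v_0}\frac{P(s)}{P(v)}\,\frac{e^{(v-s)/\delta^2}}{(s-v)^2}\,dv\,ds .
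\end{equation}
\end{prop}

\begin{proof}
By continuity we may assume that the $h_j$ are distinct. Put
$\varepsilon=\delta^2$, and let $T_\varepsilon(h,y)$ be the density at $y$ of
$|\sqrt h+\delta q|^2$, where $q\sim\mathcal N_\C(0,1)$. We use the following
known fact (\cite{KoOC01}, see also \cite{KaTa11}). The unordered eigenvalues
$y_1,\dots,y_N$ of $(B+\delta Q)^*(B+\delta Q)$ have the joint density
\begin{equation}\label{jpd}
\frac1{N!}\prod_{j<l}\frac{y_l-y_j}{h_l-h_j}\;
\det\big(T_\varepsilon(h_j,y_l)\big)_{j,l=1}^N .
\end{equation}

Identify a function $g(y)$ with the radial function $g(|w|^2)$ on $\C$. The
operator $T_\varepsilon$ with the above kernel is then the heat semigroup
generated by $\mathcal D=\partial_w\partial_{\bar w}=\partial_y y\partial_y$. It
acts as a unipotent operator on the space $\Pi$ of polynomials in $y$ of degree
less than $N$. Let $L_j\in\Pi$ satisfy $L_j(h_l)=\delta_{j,l}$, and put
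$g_j=T_\varepsilon^{-1}L_j$. The product in \eqref{jpd} equals
$\det(g_j(y_l))$, and the functions $g_j$ and $T_\varepsilon(h_l,\cdot)$ are
biorthogonal. So the one-point intensity is
$\sum_jg_j(y)T_\varepsilon(h_j,y)$, and the left hand side of \eqref{gen} is
\[
F(\varepsilon)=\sum_jT_\varepsilon(g_j\log)(h_j).
\]

We have $\partial_\varepsilon g_j=-\mathcal Dg_j$. Moreover, as distributions
on $\C$,
\[
\mathcal D(g\log)=(\mathcal Dg)\log+\,2g'+\pi g(0)\delta_{w=0}.
\]
Therefore
\[
F'(\varepsilon)=2\sum_j(T_\varepsilon g_j')(h_j)
+\sum_j\varepsilon^{-1}e^{-h_j/\varepsilon}g_j(0).
\]
The first sum is the trace of the nilpotent operator
$T_\varepsilon\partial_yT_\varepsilon^{-1}$ on $\Pi$, so it vanishes. Since
$(T_\varepsilon^{-1}y^n)(0)=n!(-\varepsilon)^n$, we have
\[
g_j(0)=\varepsilon^{-1}\int_0^\infty e^{-s/\varepsilon}L_j(-s)\,ds,\qquad
L_j(-s)=\frac{P(s)}{(s+h_j)P'(-h_j)} .
\]
Integrating in $\varepsilon$ from $F(0)=\log P(0)$, we get
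\[
F(\varepsilon)=\log P(0)+\sum_j\int_0^\infty
\frac{P(s)\,e^{-(s+h_j)/\varepsilon}}{P'(-h_j)(s+h_j)^2}\,ds .
\]
This is \eqref{gen}, as one sees by closing the $v$-contour to the left.
\end{proof}

The remaining sections are organized as follows. In Section \ref{s.coord} we
make \eqref{gen} explicit for the Jordan block. In the interior one pole of the
integrand dominates, and this case is treated in Section \ref{s.int}. Section
\ref{s.ann} deals with the annulus and the crossover, and Section \ref{s.ring}
with the ring and the corollary.

\section{Coordinates adapted to the Jordan block}\label{s.coord}
Put $\tau=\delta^{-2}$. The function $\E\log|\det(A_\delta-z)|^2$ is smooth in
$z$, since it is obtained by convolution with a Gaussian in matrix space. It is
radial, since $A_0$ is unitarily equivalent to $e^{i\theta}A_0$. We denote it by
$U(t)$. Then $\pi\rho=\partial_z\partial_{\bar z}U$, that is,
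\begin{equation}\label{rhoU}
\pi\rho=(tU')',\qquad tU'(t)=\E\,\#\{\lambda\in\sigma(A_\delta);\ |\lambda|^2\le t\}.
\end{equation}

The matrix $(A_0-z)^*(A_0-z)$ is tridiagonal, with diagonal $(t,1+t,\dots,1+t)$
and off-diagonal entries of modulus $|z|$. The leading principal minors $d_n$ of
$s+(A_0-z)^*(A_0-z)$ thus satisfy $d_0=1$, $d_1=s+t$ and
$d_n=(1+t+s)d_{n-1}-td_{n-2}$. Equivalently, $d_n=td_{n-1}+s\sum_{j<n}d_j$. So
$P_t(s)=d_N$ is a polynomial in $(t,s)$ with non-negative coefficients, and
$P_t(0)=t^N$. To solve the recursion we put
\[
s=s_t(x)=x+\frac tx-1-t=\frac{(x-1)(x-t)}x
\]
and obtain
\begin{equation}\label{P}
P_t(s_t(x))=\frac{x^Np(x)}{x-t/x},\qquad
p(x)=x-1+t^Nx^{-2N}\Big(1-\frac tx\Big).
\end{equation}

The map $s_t$ sends $\{|x|>|t|^{1/2}\}$ conformally onto the complement of a
segment, and circles centered at $0$ to ellipses. Let $t>0$ and
$x_0=\max(1,t)$. Then $s_t$ maps $(x_0,\infty)$ onto $(0,\infty)$. The zeros of
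$P_t$ lie in $[-(1+\sqrt t)^2,0)$, hence inside the image of any circle of
radius greater than $x_0$. Put
\begin{gather*}
\psi_t(x)=N\log x-\tau s_t(x),\qquad
\Psi_t(x)=\psi_t(x)+\log\frac{p(x)}{x-t/x},\\
\cK(x,y)=\frac1{2\pi i}\,\frac xy\Big(\frac{y^2-t}{xy-t}\Big)^2\,
\frac{p(x)}{p(y)}\,\frac{e^{\psi_t(x)-\psi_t(y)}}{(x-y)^2}.
\end{gather*}
We substitute $s=s_t(x)$, $v=s_t(y)$ in \eqref{gen} and use
$s-v=(x-y)(1-t/(xy))$. This gives
\begin{equation}\label{U1}
U(t)=N\log t+\int_{x_0}^\infty dx\oint_{|y|=r(x)}\cK(x,y)\,dy,
\qquad x_0<r(x)<x .
\end{equation}
The residue of $2\pi i\cK$ at $y=x$ is $-\Psi_t'(x)$, and
$\Psi_t(x_0)=N\log t$. So whenever $\omega>0$ and $c-\omega>x_0$, we also have
\begin{equation}\label{U2}
U(t)=\Psi_t(c)+\int_{x_0}^cdx\oint_{|y|=c+\omega}\cK\,dy
+\int_c^\infty dx\oint_{|y|=c-\omega}\cK\,dy .
\end{equation}

We shall estimate these expressions for complex $t$ near a point $t_0\ge0$, and
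then differentiate by means of the Cauchy inequalities. For this we record that
\begin{gather}
\psi_t(x)-\psi_{t_0}(x)=\tau(t-t_0)(1-1/x),\qquad
-\psi_t''(x)=\frac N{x^2}+\frac{2\tau t}{x^3},\label{psi1}\\
\Re\big(\psi_{t_0}(r)-\psi_{t_0}(re^{i\vartheta})\big)
=-\tau\Big(r+\frac{t_0}r\Big)(1-\cos\vartheta)\le-\frac{\tau r\vartheta^2}5,
\qquad|\vartheta|\le\pi.\label{psi2}
\end{gather}
From here on $t_0=|z|^2$ is the point under study, $\gamma,\kappa,\eta$ are
evaluated at $t_0$, and $t$ is a variable.

\section{Proof of Theorem \ref{th.int}}\label{s.int}
The hypotheses give $t_0^N\le C_0\eta\ll1$, so $N\gamma\gg1$. We also have
$N\kappa\gg1$. Indeed, either $\kappa\ge\gamma/2$, or $\nu>\kappa$ and then
$N\kappa=\nu/(\eta\kappa)>1/\eta$. Note also that $N<\tau$.

It is useful to replace $t^N$ in the definition of $p$ by an independent complex
parameter $\mu$. We fix a small absolute constant $\epsilon>0$, put
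$y_0=1-\epsilon\kappa$, and work in the polydisc
\begin{equation}\label{poly}
|t-t_0|\le\epsilon^2\kappa,\qquad|\mu|\le e^{-N\gamma/2}.
\end{equation}
Until \eqref{G} we use only that $\eta\ll1$ and $N\kappa\gg1$.

\subsection{The zero near $1$}
For $|y|\ge y_0$ we have $|y|^{-2N}\le e^{N\gamma/4}$, so
\[
|p(y)-(y-1)|\le2e^{-N\gamma/4}(|y-1|+2\gamma).
\]
Since $\gamma e^{-N\gamma/4}\le4/N\ll\epsilon\kappa$, this is at most $|y-1|/2$
when $|y-1|\ge\epsilon\kappa$. By Rouch\'e's theorem, $p$ has exactly one zero
$y_1=1-a$ in $\{|y|\ge y_0\}$. It is simple and holomorphic in $(t,\mu)$, and
$N|a|=\mO(N\gamma e^{-N\gamma/4})\ll1$. The equation
$a=\mu y_1^{-2N}(1-t/y_1)$ now gives
\begin{equation}\label{a}
a=\mu(1-t)e^{\theta},\qquad\theta=\mO(N|a|)=\mO(N\gamma|\mu|),
\end{equation}
with $\theta$ holomorphic.

Shrinking the circle in \eqref{U1}, we get for $t>0$ and $\mu=t^N$ that
\begin{equation}\label{split}
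U(t)=N\log t+R_1+R_2 .
\end{equation}
Here $R_1$ is the contribution of the residue at $y_1$, and
$R_2=\int_1^\infty dx\oint_{|y|=y_0}\cK\,dy$.

\subsection{The integral over the circle}
For $x\ge1$ we have $\Re\psi_t'(x)\le N-\tau+\tau|t|$, and $\psi_t(1)=0$. Hence
\begin{equation}\label{decay}
\Re\psi_t(x)\le-\tau\kappa(x-1)/2 .
\end{equation}
Next, $\psi_{t_0}'(1)=-\tau\kappa$, and $\psi_t''=\mO(\tau)$ for $|y|\ge1/2$. So
for $y=y_0e^{i\vartheta}$ and $\epsilon$ small, \eqref{psi1} and \eqref{psi2}
give
\[
-\Re\psi_t(y)\le-\epsilon\tau\kappa^2+\mO(\epsilon^2\tau\kappa^2)
-\frac{\tau\vartheta^2}{10}+2\epsilon^2\tau\kappa(\epsilon\kappa+|\vartheta|)
\le-\frac\epsilon{2\eta}-\frac{\tau\vartheta^2}{20}.
\]
Moreover $|p(y)|\ge\epsilon\kappa/2$, $p(x)=\mO(x-1+\kappa)$, and
\[
\frac{|y^2-t|}{|xy-t||x-y|}\le\frac1{|x-y|}+\frac{|y|}{|xy-t|}=\mO(1/\kappa).
\]
It follows that $R_2$ is holomorphic in \eqref{poly} and that
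\begin{equation}\label{R2}
R_2=\mO(\kappa^{-3}\delta)\,e^{-\epsilon/(2\eta)}
\int_1^\infty x(x-1+\kappa)e^{-\tau\kappa(x-1)/2}dx
=\mO\big(\eta^{3/2}e^{-\epsilon/(2\eta)}\big).
\end{equation}

\subsection{The residue}
With $u=x-y_1$ we have
\[
R_1=\int_1^\infty G\,\frac{dx}u,\qquad
G=\frac x{y_1}\Big(\frac{y_1^2-t}{xy_1-t}\Big)^2\,
\frac{p(x)}{u\,p'(y_1)}\,e^{\psi_t(x)-\psi_t(y_1)} .
\]
Since $|xy_1-t|\ge\gamma/2$, the quotient $(y_1^2-t)/(xy_1-t)$ is bounded and
equals $1+\mO(|u|/\gamma)$. We have $p'(y_1)=1+\mO(N\gamma|\mu|)$. On the segment
$[y_1,x]$,
\[
p''(y)=\mu(2N+1)y^{-2N-3}\big(2N(y-t)-2t\big)=\mO(N^2\gamma|\mu|)=\mO(1/\gamma).
\]
Therefore
\begin{equation}\label{G}
G=\Big(1+\mO\big(|u|/\gamma+|u|^2/\gamma^2\big)\Big)e^{\psi_t(x)-\psi_t(y_1)}.
\end{equation}

We now restrict $\mu$ further, by
\[
|\mu|\le\mu_0:=\min\big(2C_0\delta^2/(\gamma\kappa),\ e^{-N\gamma/2}\big).
\]
Then $t_0^N\le\mu_0/2$, $a=\mO(1/(\tau\kappa))$ and $\psi_t(y_1)=\mO(1)$. Put
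$\beta=-\psi_t'(1)=\tau(1-\nu-t)$. By Taylor's formula,
\[
\psi_t(x)-\psi_t(y_1)=-\beta u+\mO\big(\tau|u|(|u|+|a|)\big).
\]
The exponential in \eqref{G} and $e^{-\beta u}$ are both
$\mO(e^{-\tau\kappa(x-1)/2})$, by \eqref{decay}. As $\gamma^{-2}\le\tau$, we
obtain
\begin{equation}\label{R1}
\int_1^\infty|G-e^{-\beta u}|\,\frac{dx}{|u|}
=\mO(1)\int_1^\infty\Big(\frac1\gamma+\tau(x-1+|a|)\Big)
e^{-\tau\kappa(x-1)/2}dx=\mO(\eta).
\end{equation}

Let $E_1(\Lambda)=\int_\Lambda^\infty e^{-w}dw/w$. For real $t,\mu>0$ we have
$\int_1^\infty e^{-\beta u}dx/u=E_1(\beta a)$. So \eqref{a} and \eqref{split}
give
\begin{equation}\label{UV}
U(t)=N\log t+E_1(\Lambda(t))+V(t,t^N),\qquad
\Lambda(t)=\tau t^N(1-t)(1-\nu-t),
\end{equation}
where
\[
V(t,\mu)=\int_1^\infty\frac{G-e^{-\beta u}}u\,dx
-\int_0^\theta\exp\big(-\beta(1-t)\mu e^w\big)dw+R_2 .
\]
The first integrand is regular at $u=0$. Hence $V$ is holomorphic for
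$|t-t_0|\le\epsilon^2\kappa$, $|\mu|\le\mu_0$. By \eqref{a}, \eqref{R2} and
\eqref{R1}, it satisfies $V=\mO(\eta+N\gamma|\mu|)$ there.

\subsection{End of the proof}
Applying $\partial_tt\partial_t$ to the first two terms of \eqref{UV} gives
exactly the main term of \eqref{int}. Write $V(t,\mu)=V(t,0)+\mu V_1(t,\mu)$.
Since $V(t,0)=\mO(\eta)$, the Cauchy inequalities give, at $t_0$,
\[
\partial_tt\partial_tV(t,0)=\mO(\eta)\Big(\frac1\kappa+\frac{t_0}{\kappa^2}\Big)
=\mO(\eta)\frac{1-\nu}{\kappa^2}.
\]
The maximum principle gives $V_1=\mO(\eta/\mu_0+N\gamma)$. On functions of
$(t,\mu)$ restricted to $\mu=t^N$, the operator $t\partial_t$ acts as
$t\partial_t+N\mu\partial_\mu$. Using $1/\kappa\le N$ and $t_0^N\le\mu_0/2$, we
get at $t_0$
\begin{align*}
\partial_tt\partial_t\big(t^NV_1(t,t^N)\big)
&=\mO(N^2t_0^{N-1})\big(\eta\tau\gamma\kappa+\eta e^{N\gamma/2}+N\gamma\big)\\
&=\mO(\eta)\Big(\frac{N^2\Lambda}{t_0}+\frac1{\gamma^2}\Big)
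+\mO(N^3\gamma t_0^{N-1}).
\end{align*}
Since $N-t_0/\gamma-t_0/\kappa\asymp N$, this proves \eqref{int}. The case
$t_0=0$ is included by continuity.

Finally, compare the last remainder with $\gamma^{-2}$ and with
$N^2\Lambda/t_0$. Relative to the main term it is
\[
\mO(1)\min\big((N\gamma)^3e^{-N\gamma},\ \eta N\gamma\big)
=\mO(\eta\log(1/\eta)).
\]
For the last step, distinguish whether or not $N\gamma\le2\log(1/\eta)$.\qed

\section{Proof of Theorems \ref{th.ann} and \ref{th.cross}}\label{s.ann}
Both proofs use \eqref{U2} and the following bound.

\begin{lem}\label{l.dom}
Consider a sequence $(N,\delta,t_0,c,\omega)$ such that
\begin{enumerate}[(a)]
\item $\omega/c\to0$, \ $1/N=\mO(\omega)$, \ $\psi_{t_0}'(c)=\mO(1/\omega)$ and
$|\psi_{t_0}''(c)|\asymp\tau/c\asymp\omega^{-2}$;
\item $c\ge\max(1,t_0)+3\omega$;
\item $|p(y)-(y-1)|\le|y-1|/2$ for $|y|\ge c-\omega$ and $|t-t_0|\le\omega$.
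\end{enumerate}
Then for $N$ large, the terms on the right of \eqref{U2} extend holomorphically
to $|t-t_0|<\omega$, and the two double integrals are uniformly bounded there.
For real $t$, on the contours in \eqref{U2},
\begin{equation}\label{dom}
\omega^2|\cK(x,y)|\le Ce^{-|X|-|Y|},\qquad
X=\frac{x-c}\omega,\quad Y=\frac{y-c}\omega .
\end{equation}
\end{lem}

\begin{proof}
By (b) and (c), $\Psi_t(c)$ is holomorphic in the disc. In the variable $s$, the
first double integral is the integral from $0$ to $s_t(c)$ of a function that is
holomorphic in $t$, and in $s$ inside the ellipse $s_t(\{|y|=c+\omega\})$. So it
is holomorphic in $t$. Since $s_t(1)=s_t(t)=0$, it can be computed along a path
in $x$ that starts at either $1$ or $t$.

If $|t|\le1$ we use the segment $[1,c]$. Otherwise we start at $t$, follow the
circle $|x|=|t|$ to the positive axis, and then follow the axis to $c$. The arc
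has length $\mO(\omega)$. It suffices to prove \eqref{dom} on these contours. On
them $|x|\ge\max(1,|t|)$ and $|x-y|\ge\omega$.

\emph{The algebraic factors.} We have $|xy-t|\ge|x|(|y|-1)\ge|x|\omega$ and
$y^2-t=xy-t+y(y-x)$. So
\[
\Big|\frac xy\Big(\frac{y^2-t}{xy-t}\Big)^2\Big|
\le C(1+|X|+|Y|)^3\Big(1+\frac c{|x|}\Big).
\]
Next, $|p(x)|\le2|x-1|+\min(1,|t|)^N|1-t|$. If $t_0\ge1-2\omega$, the last term
is at most $c-1$. Otherwise it is at most
$2\gamma e^{-N\gamma/2}\le4/N=\mO(\omega)$. Since $|p(y)|\ge(c-1)/3$, we get
$p(x)/p(y)=\mO(1+|X|)$.

\emph{The exponentials.} By \eqref{psi1}, replacing $t$ by $t_0$ changes
$\psi_t(x)-\psi_t(c)$ by $\mO(|X|)$, and similarly for $y$. By (a) and
\eqref{psi2},
\[
\Re\big(\psi_{t_0}(c)-\psi_{t_0}(y)\big)\le C-|Y|^2/C .
\]
The functions $\psi_{t_0}$ and $\psi_{t_0}-\log$ are concave on $(0,\infty)$.
Their first derivatives at $c$ are $\mO(1/\omega)$, and their second derivatives
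are at most $-\omega^{-2}/C$ on $[c/2,2c]$. Hence for $x>0$,
\[
(1+c/x)\,e^{\psi_{t_0}(x)-\psi_{t_0}(c)}
\le2\exp\big(C|X|-|X|\min(|X|,c/\omega)/C\big).
\]
As $c/\omega\to\infty$, this decays faster than any prescribed exponential in
$|X|$ when $N$ is large.

It remains to note that $\Re\psi_t$ varies by $\mO(1+|X|)$ along the arc. If
$|t|\ge c/2$, this follows from $\psi_t'=\mO(1+|X|)/\omega$. If $|t|<c/2$, we use
that $|x|$ is constant and $|s_t'|\le2$ on the arc. The variation is then
$\mO(\tau\omega)=\mO(c/\omega)=\mO(|X|)$.
\end{proof}

\subsection{The annulus}
Part (i) of Theorem \ref{th.ann} follows from Theorem \ref{th.int}. Indeed, both
$\Lambda$ and $\gamma^2N^2\Lambda/t_0$ are $\mO((N\delta)^{-2})$.

In the other three cases $|1-t_0|\le\nu+\mO(\delta\sqrt{1+\nu})$. Put
\[
S=\sqrt{\nu^2+4t_0},\qquad x_*=\frac{S+\nu}2,\qquad
\omega=\frac{x_*\delta}{\sqrt S},\qquad M=\frac{N\nu}{1+\nu}.
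\]
Then $x_*-t_0/x_*=\nu$ and $x_*+t_0/x_*=S$. Hence $\psi_{t_0}'(x_*)=0$ and
$\psi_{t_0}''(x_*)=-\omega^{-2}$. Since $N\delta\to\infty$, we have
$M\to\infty$, and
\[
x_*\asymp S\asymp1+\nu,\qquad\omega\asymp\delta\sqrt{1+\nu},\qquad
\nu/\omega\asymp\sqrt M .
\]
From $x^2-\nu x-t_0=(x-x_*)(x+t_0/x_*)$ we get
\begin{equation}\label{edges}
1-x_*=\frac{\kappa}{1+t_0/x_*},\qquad
t_0-x_*=\frac{t_0-1-\nu}{1+1/x_*}.
\end{equation}
So $(x_*-\max(1,t_0))/\omega$ tends to $+\infty$ in case (iii) and is bounded in
cases (ii) and (iv). We take $c=x_*+K\omega$, with $K=0$ in case (iii) and $K$ a
large constant otherwise. Then (a) and (b) hold.

For $|y|\ge x_*-\mO(\omega)$ and $|t-t_0|\le\omega$ we have
$|t/y^2|\le1-\nu/(2x_*)$, so $|t/y^2|^N\le e^{-M/C}$. Also
$1-t=\mO(\sqrt M\omega)$. Hence
\begin{equation}\label{papprox}
p(y)=y-1+o(|y-1|+\omega),
\end{equation}
which gives (c).

It suffices to argue along subsequences, so we may assume that $1/S\to\alpha$.
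In case (ii) we also assume that $(1-x_*)/\omega\to b$, and in case (iv) that
$(t_0-x_*)/\omega\to b$. For $|\zeta|<1$ put $t=t_0+\omega\zeta$ and
\[
W_N(\zeta)=U(t)-\Psi_{t_0}(c)-\tau\omega(1-1/c)\zeta .
\]
By \eqref{psi1}, \eqref{papprox} and $c-t/c\sim\nu$, this is the sum of the two
double integrals in \eqref{U2}, up to $o(1)$.

Now let $x=x_*+\omega X$ and $y=x_*+\omega Y$, with $X$ and $Y$ bounded. Then
\[
\psi_t(x)-\psi_t(x_*)\to g(X):=-X^2/2+\alpha\zeta X,\qquad
\frac xy\Big(\frac{y^2-t}{xy-t}\Big)^2\to1 .
\]
By \eqref{dom} and dominated convergence, $W_N(\zeta)$ converges for
$0<\zeta<1$ to
\begin{equation}\label{W}
W(\zeta)=\frac1{2\pi i}\bigg(\int_{X_0}^K\!dX\int_{\Re Y=K+1}\!dY
+\int_K^\infty\!dX\int_{\Re Y=K-1}\!dY\bigg)
J(X,Y)\,\frac{e^{g(X)-g(Y)}}{(X-Y)^2}.
\end{equation}
Here $J=\lim p(x)/p(y)$, and
\[
(X_0,J)=\begin{cases}
\big(b,\ (X-b)/(Y-b)\big)&\text{in case (ii)},\\
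(-\infty,\ 1)&\text{in case (iii)},\\
(b+\zeta,\ 1)&\text{in case (iv)}.
\end{cases}
\]
By Lemma \ref{l.dom} and Vitali's theorem, the derivatives at $0$ converge as
well. So \eqref{rhoU} gives
\begin{equation}\label{rhoW}
\pi\rho=\tau\Big(1-\frac1c\Big)+\frac{W'(0)+o(1)}\omega
+\frac{t_0\,(W''(0)+o(1))}{\omega^2}.
\end{equation}

\emph{Bulk.} Two derivatives in $\zeta$ remove the denominator in \eqref{W}. The
integral then factorizes, and $W''(0)=\alpha^2$. Hence
\[
\pi\rho=\tau\Big(1-\frac1{x_*}+\frac{t_0}{Sx_*^2}\Big)+\mO(1/\omega)
+o(\tau t_0/x_*),
\]
and the first term equals $\tau(1-1/S)$. Both errors are negligible compared
with it. Indeed, $1/\omega\asymp\tau\omega/x_*=o(\tau(1-1/x_*))$ and
$x_*\le S$, while $t_0/x_*\le\min(1,S-1)\le2(1-1/S)$. This proves (iii).

\emph{Inner edge.} Here $\nu\le1+o(1)$, $x_*\to1$ and $S\sim2-\nu$. By
\eqref{edges}, $\kappa/\ell\to b$, and $\omega/\alpha\sim\ell$. We shift $X$ and
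$Y$ by $b$. As before the second derivative factorizes:
\[
W''(0)=\alpha^2\int_0^\infty Xe^{-X^2/2-bX}dX\cdot
\frac1{2\pi i}\int_{\Re Y=1}e^{Y^2/2+bY}\frac{dY}Y=\alpha^2f(b).
\]
In $W'(0)$ we move the $Y$-contours to $\Re Y=-1$. We cross the pole $Y=0$, and
also the pole $Y=X$ when $X<K-b$. This gives $W'(0)=\alpha(F(b)-(K-b))$, where
\[
F(b)=\int_0^\infty e^{-X^2/2-bX}\bigg(1+\frac1{2\pi i}\int_{\Re Y=-1}
\frac XY\,\frac{e^{Y^2/2+bY}}{X-Y}\,dY\bigg)dX .
\]
One has $F'=-f$ and $F(+\infty)=0$, so $F(b)=\int_b^\infty f$. Since
$\tau\omega(1-1/c)\to\alpha(K-b)$, the terms containing $K$ cancel in
\eqref{rhoW}. This proves (ii).

\emph{Outer edge.} Here $t_0\sim x_*\sim1+\nu$ and $S\sim2+\nu$. By
\eqref{edges}, $(t_0-1-\nu)/(\delta\sqrt{2+\nu})\to b$. Moving the $Y$-contours
in \eqref{W} to the left of $X_0$, we get
\[
W(\zeta)=g(b+\zeta)-g(K)+H\big(b+(1-\alpha)\zeta\big),
\]
where
\[
H(b)=\frac1{2\pi i}\int_0^\infty\!dX\int_{\Re Y=-1}
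\frac{e^{(Y^2-X^2)/2+b(Y-X)}}{(X-Y)^2}\,dY,\qquad H''(b)=\Phi(-b).
\]
Thus $W''(0)=2\alpha-1+(1-\alpha)^2\Phi(-b)$. Moreover,
\[
1-\frac1c\to\frac{1-2\alpha}{1-\alpha},\qquad
\frac{t_0}{\omega^2}\sim\frac\tau{1-\alpha},\qquad\frac1\omega=o(\tau).
\]
So \eqref{rhoW} gives $\pi\rho\sim\tau(1-\alpha)\Phi(-b)$, which is (iv).\qed

\subsection{The crossover}
Let $t=1+\zeta/N$ and $x=1+X/N$. The equation $s_t(x)=s/N^2$ reads
$X(X-\zeta)=s(1+X/N)$, and its solutions tend to $\zeta/2\pm k$. From \eqref{P}
we get
\begin{equation}\label{Plim}
P_{1+\zeta/N}(s/N^2)\to
\frac{(k+\zeta/2)e^{\zeta/2+k}+(k-\zeta/2)e^{\zeta/2-k}}{2k}=\cP_\zeta(s).
\end{equation}
The convergence is locally uniform where $k\ne0$, and hence in all of $\C^2$ by
the maximum principle. We have $\cP_\zeta(0)=e^\zeta$. So by Hurwitz's theorem,
the zeros of $\cP_\zeta$ are real and negative for real $\zeta$.

For real $\zeta$, rescale $s$ and $v$ by $N^{-2}$ in \eqref{gen}. As $P_t$ has
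only real zeros, $|P_t(v)|\ge|P_t(\Re v)|$. The function
$\log P_t(s/N^2)-s/(N\delta)^2$ is concave on $[0,\infty)$, and its limit tends
to $-\infty$ as $s\to\infty$. It is therefore at most $C-s/C$. By dominated
convergence, $U(1+\zeta/N)\to U_m(\zeta)$.

Now let $t_0=1+\mO(1/N)$, $\omega=1/N$ and $c=1+K/N$, with $K$ a large constant.
For $|y|\ge c-\omega$ and $|t-t_0|\le\omega$ we have
\begin{equation}\label{pc}
|t/y^2|^N\le e^{C-K},\qquad|1-t/y|\le2|y-1|,
\end{equation}
with $C$ independent of $K$. So (c) holds, and (a) and (b) are immediate. Also
$\Psi_t(c)=\mO(1)$. By Lemma \ref{l.dom}, $U(1+\zeta/N)$ extends to a uniformly
bounded holomorphic function near each real $\zeta$. Vitali's theorem and
\eqref{rhoU} give $tU'/N\to U_m'$ and $\pi\rho/N^2\to U_m''$, locally uniformly.

In particular $U_m$ is convex and $0\le U_m'\le1$. The function
$w\mapsto\log|\det(A_0-z+wQ)|$ is subharmonic, and the law of $Q$ is invariant
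under multiplication by $e^{i\theta}$. Hence $U\ge N\log t$, so
$U_m(\zeta)\ge\zeta$ and $U_m'(+\infty)=1$. When $N(1-t)$ exceeds a large
constant, Theorem \ref{th.int} gives $\rho=\mO((1-t)^{-2})$. Integrating, we get
$U_m'(\zeta)=\mO(1/|\zeta|)$ as $\zeta\to-\infty$. So $U_m''$ has mass $1$.\qed

\section{Proof of Theorem \ref{th.ring} and Corollary \ref{cor}}\label{s.ring}
\subsection{The ring}
We have $t_\delta\le N/(N+2)$ and $(N(1-t_\delta))^2t_\delta^N=(N\delta)^2\to0$.
Hence $N(1-t_\delta)\to\infty$. For bounded $\xi$ it follows that
$\kappa\sim\gamma\gg1/N\gg\delta$ and $\Lambda\sim e^\xi$. So (i) follows from
\eqref{int}.

For (ii), put $h_0=h(t_0)$ and $\ell=\delta^2/h'(t_0)$. We shall show that
$0<\ell=o(t_0/N)$, and that $h$ and $U-N\log t$ extend holomorphically to
$|t-t_0|<\ell$, where they satisfy
\begin{equation}\label{tail}
U(t)-N\log t\sim\frac{\delta^2t_0^N}{h_0^2P_{t_0}'(-h_0)}\,e^{-\tau h(t)},
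\qquad \tau h(t)=\tau h_0+\frac{t-t_0}\ell+o(1).
\end{equation}
The Cauchy inequalities then give $\pi\rho\sim t_0\ell^{-2}(U(t_0)-N\log t_0)$,
which is (ii). Passing to a subsequence, there are two cases.

\emph{Case 1: $N\gamma\to\infty$.} Then $\kappa\sim\gamma$ and $\eta\to0$. Also
$\tau t_0^N\gamma^2\to\infty$, because $\xi\to\infty$. For $|t-t_0|\le t_0/N$
the point $(t,t^N)$ lies in \eqref{poly}, so \eqref{a}--\eqref{G} apply. They
give
\[
h(t)=-s_t(y_1)\sim t^N(1-t)^2,\qquad P_t'(-h(t))\sim\gamma^{-2},\qquad
\psi_t(y_1)=\tau h(t)+o(1).
\]
By the Cauchy inequalities, $h'\sim Nh/t$ in half of this disc. So
$\ell\sim t_0/(N\tau h_0)=o(t_0/N)$, and the second relation in \eqref{tail}
holds.

For $|t-t_0|<\ell$ we have $\tau\kappa a\sim\tau h_0\to\infty$. Substitute
$x=1+w/(\tau\kappa)$ in $R_1$, so that $\psi_t(x)\to-w$. By \eqref{decay},
\eqref{G} and dominated convergence, $R_1\sim e^{-\tau h(t)}/(\tau h_0)$. The
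term $R_2$ is negligible by \eqref{R2}, since $\tau h_0=o(1/\eta)$. This proves
\eqref{tail}.

\emph{Case 2: $N(t_0-1)$ converges.} Write
\[
\cP_\zeta=e^{\zeta/2}\,\frac{\sinh k}k\Big(k\coth k+\frac\zeta2\Big).
\]
As functions of $k^2\in(-\pi^2,\infty)$, both $k\coth k$ and $(\sinh k)/k$ have
positive derivative, and the first one maps this interval onto $\R$. So the zero
$-\hat h(\zeta)$ is simple and is given by $k\coth k=-\zeta/2$. It follows that
$\hat h=(k/\sinh k)^2$ and $\hat h'>0$. By \eqref{Plim},
$N^2h(1+\zeta/N)\to\hat h(\zeta)$ in a complex neighborhood of the limit point.
Hence $\ell\asymp N\delta^2=o(1/N)$, and the second relation in \eqref{tail}
holds.

Fix $K$ as in \eqref{pc} and a small $\epsilon>0$. Let $\Gamma$ be the boundary
of the part of the solid ellipse bounded by $s_t(\{|y|=1+K/N\})$ that lies in
the half-plane $\Re v\le-h_0-\epsilon N^{-2}$. For real $t$ it encloses all
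zeros of $P_t$ except $-h(t)$. So \eqref{gen} gives
\begin{align*}
U(t)-N\log t={}&\int_0^\infty
\frac{P_t(s)\,e^{-\tau(s+h(t))}}{P_t'(-h(t))(s+h(t))^2}\,ds\\
&+\frac1{2\pi i}\int_0^\infty\!\oint_\Gamma
\frac{P_t(s)}{P_t(v)}\frac{e^{\tau(v-s)}}{(s-v)^2}\,dv\,ds ,
\end{align*}
and this formula defines the holomorphic extension.

For $s\ge0$ we have $|P_t(s)|\le P_{|t|}(s)\le Ce^{CN^2s}$, by the positivity of
the coefficients, the concavity of $\log P_{|t|}$ and \eqref{Plim}. Since
$\tau\gg N^2$, the first integral is equivalent to the right hand side of the
first relation in \eqref{tail}, which is of size $(N\delta)^2e^{-\tau h_0}$.

On $\Gamma$ we have $|P_t|\ge1/C$. This follows from \eqref{P} and \eqref{pc} on
the elliptic part, and from \eqref{Plim} on the vertical part. As $\Gamma$ is a
convex curve at distance at least $h_0$ from $s$, we have
$\oint_\Gamma|s-v|^{-2}|dv|=\mO(N^2)$. So the second integral is
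\[
\mO\big((N\delta)^2e^{-\tau h_0}e^{-\epsilon/(N\delta)^2}\big),
\]
which is negligible. This proves \eqref{tail}.\qed

\subsection{The range of the Poincar\'e law}
We write $t=|z|^2$ again and start from the identity
\begin{equation}\label{prod}
(N\gamma)^3t^{N-1}=\Omega^2\,\frac\nu\gamma\le\cE^2 .
\end{equation}
In part (i) of the corollary we have $N\gamma\ge1$, so \eqref{prod} forces
$N\gamma\to\infty$. Then $\kappa\sim\gamma$, $\eta\sim\nu/(N\gamma^2)=o(\cE)$
and $\Lambda\sim t\,\Omega^2/(N\gamma)^2=o(\cE)$. Thus Theorem \ref{th.int}
applies. By \eqref{prod}, its last remainder is $o(\cE/\gamma^2)$. Now (i)
follows from
\[
\frac{(1-\nu)\gamma^2}{\kappa^2}=1+\frac{\nu((1+t)\gamma-\nu)}{\kappa^2},\qquad
\frac{\gamma^2\Lambda}t\Big(N-\frac t\gamma-\frac t\kappa\Big)^2
=(1+o(1))\,\Omega^2 .
\]

For (ii), note that $\cE\ge1/e$ at $|z|=1-1/N$, by \eqref{prod}. So if
$\sup_{|z|\le r_N}\cE\to0$, then $r_N<1-1/N$ for $N$ large, and (i) gives the
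uniform convergence.

Conversely, suppose that $\sup_{|z|\le r_N}\cE\ge c_0$ along a subsequence,
where $c_0>0$ is a small constant. We have $\cE(0)=\nu$. If $\nu\le c_0$, there
is a point with $|z|\le\min(r_N,1-1/N)$ and $\cE(z)=c_0$. By (i),
$\frac\pi2\gamma^2\rho\ge1+c_0/4$ at that point, provided that $c_0$ is small
and $N$ is large.

If $\nu>c_0$, then $N\delta\to\infty$, and we apply Theorem \ref{th.ann} at
$z=0$ along a further subsequence. In the hole,
$\pi\rho(0)\sim1+(1-\nu)^{-1}\ge2+c_0$. At the inner edge,
$\rho(0)\asymp1/\delta\to\infty$. In the bulk,
$\pi\rho(0)\sim\delta^{-2}(1-1/\nu)\to\infty$. In each case $\pi\rho(0)$ stays
away from $2$, which completes the proof.\qed

\end{document}
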